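\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bs}{\beta^{\star}}
\newcommand{\es}{e^{\star}}
\newcommand{\sbar}{\bar\sigma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Optimal rates and computational limits for sparse regression\\ with grossly corrupted observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a $k$-sparse vector $\bs\in\R^p$ from $n$ Gaussian measurements $y=X\bs+\es+w$, where $w$ is Gaussian noise and only a fraction $\alpha$ of the entries of $\es$ vanish. Nguyen and Tran showed that, for small $\alpha$, the extended Lasso needs on the order of $\alpha^{-2}k\log p\log n$ observations to find the signed supports of $\bs$ and $\es$. Penalized Huber regression later reached $\alpha^{-2}k\log p$ for estimation. We improve on both. For the standard design, with $\log n=O(k\log(\ee p/k))$, a polynomial-time procedure finds both signed supports from
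\[
O\!\left(\frac{k\log(\ee p/k)}{\alpha^2\log(\ee/\alpha)}\right)
\]
observations, and it estimates $\bs$ at the minimax rate, which we determine up to a constant. The upper bounds extend to correlated designs. We prove a matching lower bound on the sample size for low-degree polynomials when $\alpha\le n^{-\Omega(1)}$ or $k\le p^{1/2-\Omega(1)}$. When $\alpha\le n^{-\Omega(1)}$ and $k$ is proportional to $p$, the lower bound holds for all polynomial-time algorithms, assuming the exponential hardness of continuous learning with errors.
\end{abstract}

\section{Introduction}

In sparse linear regression, a vector $\bs\in\R^p$ with $k$ nonzero entries is to be recovered from a design matrix $X\in\R^{n\times p}$ and a noisy copy of $X\bs$. Given a response vector $z$, the Lasso \cite{Tib} solves
\begin{equation}\label{eq:lasso}
\min_\beta\ \frac1{2n}\norm{z-X\beta}_2^2+\lambda\norm{\beta}_1 .
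\end{equation}
For a Gaussian design, it identifies the signed support from on the order of $k\log p$ observations \cite{Wai}. A single gross error can destroy this guarantee. Following Nguyen and Tran \cite{NT}, we therefore consider the model
\begin{equation}\label{eq:model}
y=X\bs+\es+w .
\end{equation}
The rows $x_i$ of $X$ are i.i.d.\ $\cN(0,\Sigma)$, and $w\sim\cN(0,\sigma^2I)$ is independent of $X$. The vector $\es$ is fixed, or independent of $(X,w)$. It has $s\le(1-\alpha)n$ nonzero entries, of arbitrary size and at unknown locations. The clean fraction $\alpha\in(0,1]$, written $1-\eta$ in \cite{NT}, may tend to zero.

\textit{Previous work.} Building on the noiseless analysis of Wright and Ma \cite{WM}, Nguyen and Tran studied the extended Lasso, which places $\ell_1$ penalties on both unknown vectors. Under mutual incoherence, their Theorem 2 gives both signed supports once $n$ exceeds a multiple of $\alpha^{-2}k\log p\log n$, for $\alpha\le1/2$. Their Theorem 3 shows that this particular program cannot do much better.

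Later work has mainly concerned estimation error. Dalalyan and Thompson \cite{DT} and Chinot \cite{Chi} treat a small fraction of adversarial errors. For errors independent of the design and $\alpha\to0$, the sample size $p/\alpha^2$ was reached without sparsity in \cite{GL,dNS}. The best sparse result known to us is that of d'Orsi \textit{et al.} \cite{dLN}. They show that $\ell_1$-penalized Huber regression has squared error $O(\sigma^2k\log p/(\alpha^2n))$ when $n\ge Ck\log p/\alpha^2$. This is optimal in their larger model, where one knows only that $\alpha n$ of the total errors are bounded.

On the computational side, Diakonikolas \textit{et al.} \cite{DGK} consider $k=p$ and $\sigma=0$. They prove a statistical query lower bound of $\widetilde\Omega(\sqrt p/\alpha^2)$, and conjecture that efficient algorithms need $\Omega(p/\alpha^2)$ samples. Compton and Schramm \cite{CS} do better than $p/\alpha^2$ when the errors are symmetric and unimodal, an assumption that we do not make.

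\textit{Our contribution.} We address three questions.
\begin{enumerate}
\item[(a)] What is the smallest possible estimation error in model \eqref{eq:model}?
\item[(b)] How many observations let an efficient procedure find both signed supports?
\item[(c)] Below what sample size do efficient procedures fail?
\end{enumerate}
For $\Sigma=I$, all three answers involve the quantity
\begin{equation}\label{eq:nstar}
n_\star:=\frac{k\log(\ee p/k)}{\alpha^2\log(\ee/\alpha)} .
\end{equation}
The minimax squared error is of order $\sigma^2n_\star/n$ (Theorems \ref{thm:est} and \ref{thm:minimax}). Exact recovery is possible in polynomial time from $O(n_\star)$ observations (Theorem \ref{thm:ach}). This saves a factor $\log n\cdot\log(\ee/\alpha)$ over \cite{NT} and a factor $\log(\ee/\alpha)$ over \cite{dLN}. Theorems \ref{thm:ld} and \ref{thm:clwe} give lower bounds that match $n_\star$ in the regimes named in the abstract. Outside those regimes a logarithmic gap remains.

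Several ingredients come from earlier work. Regression on pseudo-observations is classical \cite{Bic}, and scores are chosen from the data in \cite{FKXS,CS}. Fourier methods are used for the mean-shift location model in \cite{KG}. The use of discrete Gaussian errors as a hard instance, and their comparison with continuous Gaussian errors, is due to \cite{DGK}. Our reduction uses Gaussian decompositions and randomized rounding from lattice cryptography \cite{Pei,BD}. The main new step in the upper bounds is a dichotomy for the residuals (Lemma \ref{lem:fejer}).

\textit{Notation.} The supports of $\bs$ and $\es$ are $T$ and $S$. We write $\norm{v}_\Sigma^2=v^\top\Sigma v$ and
\[
m=\alpha n,\qquad L=\log(\ee/\alpha),\qquad M=\lceil\sqrt L/2\rceil .
\]
Note that $\alpha L\le1$. For a matrix, $\norm{\cdot}$ is the spectral norm and $\norm{\cdot}_\infty$ is the largest absolute row sum. The density of $\cN(0,b^2)$ is $\phi_b$, and $\cD_R$ is the law on $\Z$ proportional to $\phi_R$. The letters $c,C$ denote positive absolute constants that may change between occurrences. Running times refer to real arithmetic.

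\textit{Organization.} Section \ref{sec:main} states the results. Section \ref{sec:p1} proves the bounds on the estimation error. Sections \ref{sec:p2} and \ref{sec:p3} prove achievability and inachievability of exact recovery. Section \ref{sec:conc} lists what remains open, and the Appendix contains the auxiliary inequalities.

\section{Main results}\label{sec:main}

\subsection{Parameter estimation}

We normalize $\max_j\Sigma_{jj}\le1$. We assume that for some $\gamma,C_{\min}\in(0,1]$, with $a:=\sqrt{k/C_{\min}}$,
\begin{equation}\label{eq:A}
\norm{v_T}_1\le(1-\gamma)\norm{v_{T^c}}_1+a\norm{v}_\Sigma\qquad\text{for all }v\in\R^p .
\end{equation}
This compatibility condition holds in two familiar cases.
\begin{itemize}
\item \textit{Incoherent design}, the setting of \cite{NT}: $C_{\min}=\lambda_{\min}(\Sigma_{TT})>0$ and $\norm{\Sigma_{T^cT}\Sigma_{TT}^{-1}}_\infty\le1-\gamma$. Indeed, $v'=v_T+\Sigma_{TT}^{-1}\Sigma_{TT^c}v_{T^c}$ satisfies $\norm{v_T-v'}_1\le(1-\gamma)\norm{v_{T^c}}_1$ and $C_{\min}\norm{v'}_2^2\le\norm{v}_\Sigma^2$.
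\item \textit{Nondegenerate design}: $\Sigma\succeq C_{\min}I$. Here we take $\gamma=1$.
\end{itemize}
Define
\[
d:=\frac{k\log(\ee p)}{\gamma^2C_{\min}}\ \text{ in general},\qquad d:=\frac{k\log(\ee p/k)}{C_{\min}}\ \text{ for a nondegenerate design}.
\]

The estimator is given $\alpha$, $a$, $d$, a confidence level $\delta\in(0,1/2)$, and any positive number $\sbar\ge\sigma$. It does not use $\Sigma$. It is built from one monotone score and $M$ oscillating scores:
\begin{equation}\label{eq:scores}
\psi_0(t)=\arctan t,\qquad \psi_j(t)=\int_0^t\ee^{-x^2/2}\big(\cos jx-\ee^{-j^2/2}\big)\,dx\quad(1\le j\le M).
\end{equation}
A \emph{round} takes a current estimate $b$, a scale $r$ and a penalty $\lambda$, and proceeds as follows.
\begin{enumerate}
\item Compute $t_i=(y_i-\inner{x_i,b})/r$ and $\widehat A_j=\sum_i\psi_j'(t_i)$ for $0\le j\le M$.
\item If $\widehat A_0\ge mM/48$, take $j=0$. Otherwise take the $j\ge1$ with the largest $|\widehat A_j|$.
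\item Return a solution $b^+$ of the Lasso \eqref{eq:lasso} with responses $z_i=\inner{x_i,b}+rn\,\psi_j(t_i)/\widehat A_j$. If $\widehat A_j=0$, return $b$.
\end{enumerate}
The rows are split at random into two halves. Within a half, $n$ means its size and $\alpha$ is replaced by $\alpha/2$. On the first half, start from $b=0$ and run rounds at the scales $r=2^J\sbar,\dots,4\sbar,2\sbar$ with $\lambda=r/(12a)$. Here $J\ge1$ is the least integer with $2^J\sbar\ge\norm{y}_\infty$. On the second half, run one more round with $r=\sbar$ and $\lambda=C_1\theta\sbar/a$, where $C_1$ is an absolute constant and
\[
\theta^2:=\frac{d+\log(1/\delta)}{n\alpha^2L}.
\]
The output $\widehat\beta$ thus costs $J+1$ Lasso fits, and $J$ is logarithmic in $\norm{y}_\infty/\sbar$.

\begin{thm}\label{thm:est}
There are absolute constants $C_0,C_1,C$ with the following property. If \eqref{eq:A} holds and
\begin{equation}\label{eq:sample}
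n\ge C_0\,\frac{d+\log(n/\delta)}{\alpha^2\log(\ee/\alpha)},
\end{equation}
then with probability at least $1-\delta$,
\[
\|\widehat\beta-\bs\|_\Sigma^2\le C\sbar^2\,\frac{d+\log(1/\delta)}{n\alpha^2\log(\ee/\alpha)}\le\sbar^2 .
\]
\end{thm}

\begin{thm}\label{thm:minimax}
Let $\Sigma=I$, $\sigma>0$ and $\alpha n\ge20$. For every estimator there are a $k$-sparse $\bs$ and an $\es$ with $s\le(1-\alpha)n$ such that $\|\widehat\beta-\bs\|_2^2\ge c\,\sigma^2n_\star/n$ with probability at least $1/8$.
\end{thm}

We make three comments.

1) For $\Sigma=I$, $\sbar=\sigma$ and constant $\delta$, the two bounds agree up to a constant throughout the range \eqref{eq:sample}. The term $\log n$ in \eqref{eq:sample} is absorbed by $d$ whenever $n\le p^{O(1)}$.

2) The gain $\log(\ee/\alpha)$ has a simple source. The residuals are the gross errors blurred by a Gaussian. An atom of mass $\alpha$ can be hidden from all frequencies up to $M$ only by placing mass of order $\alpha M$ around it. That mass helps the monotone score. If it is absent, an oscillating score detects the atom.

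3) If $\sigma=0$, then $\sbar$ is an arbitrary target accuracy. For $k=p$ and $\log n=O(p)$, we need only $O(p/(\alpha^2\log(\ee/\alpha)))$ samples. The bound $\Omega(p/\alpha^2)$ conjectured in \cite{DGK} is therefore false if read literally. The linear dependence on $p$ that it predicts is supported by Theorems \ref{thm:ld} and \ref{thm:clwe}.

\subsection{Feature selection with random Gaussian design}

\begin{thm}[Achievability]\label{thm:ach}
Assume \eqref{eq:A} and \eqref{eq:sample}, with $C_0$ large enough, and suppose that $\min_{i\in S}|\es_i|>4\sbar\sqrt{\log(n/\delta)}$. A polynomial-time procedure achieves the following with probability at least $1-C\delta$.
\begin{enumerate}
\item It returns $\sgn(\es)$ exactly.
\item If $\Sigma\succeq C_{\min}I$ is known, it returns $\sgn(\bs)$ exactly, provided that
\[
\min_{j\in T}|\bs_j|>C\sbar\sqrt{\frac{\log(p/\delta)}{C_{\min}(n-s)}} .
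\]
\item If $\Sigma$ is unknown and incoherent, and $n-s\ge Ck\log(p/\delta)/(\gamma^2C_{\min})$, it returns $\sgn(\bs)$ exactly, provided that
\[
\min_{j\in T}|\bs_j|>\frac{C\sbar}{\gamma}\norm{\Sigma_{TT}^{-1}}_\infty\sqrt{\frac{\log(p/\delta)}{n-s}} .
\]
\end{enumerate}
\end{thm}

Two remarks compare this with \cite[Theorem 2]{NT}.

1) Part 3 uses the same assumptions on $\Sigma$ as that theorem. For $\delta=1/p$ and the general value of $d$, its extra condition on $n-s$ follows from \eqref{eq:sample}. Hence, for $n\le p^{O(1)}$, the sample size
\[
\frac{k\log p\,\log n}{\alpha^2\gamma^2C_{\min}}\qquad\text{is replaced by}\qquad\frac{k\log p}{\alpha^2\log(\ee/\alpha)\,\gamma^2C_{\min}} .
\]
In particular, for any fixed fraction of corruption below one, no additional logarithm is paid. Parts 1 and 2 need no incoherence.

2) For $\Sigma=I$ and $k\le p/2$, the condition on $\bs$ has the order required even when the clean rows are known \cite{Wai2}. The threshold $f_\beta$ printed in \cite{NT} can be smaller, but it leaves out the shrinkage term, of order $\lambda_{n,\beta}/\alpha$, that appears in their formula for $h_T$.

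We turn to lower bounds, with $\Sigma=I$. These must restrict computation, since for $\sigma=0$ exhaustive search succeeds with $k+1$ clean rows. We take the $\es_i$ i.i.d.\ from $\cD_R$ with $R=1/(8\alpha)\ge1$. Then $\Prob(\es_i=0)\ge2\alpha$, so $s\le(1-\alpha)n$ except with probability $\ee^{-\alpha n/4}$. Nonzero errors have magnitude at least one.

The \emph{block prior} of norm $\rho$ is defined as follows. Fix $k$ disjoint blocks of $\lfloor p/k\rfloor$ coordinates. Independently in each block, set one uniformly chosen coordinate to $\pm\rho/\sqrt k$, with a uniform sign. All other coordinates are zero.

\begin{thm}[Inachievability for polynomials]\label{thm:ld}
Let $\sigma\ge0$ be arbitrary and let $\es$ be as above. The polynomials below may have coefficients that are arbitrary measurable functions of $y$.
\begin{enumerate}
\item Suppose that $n\ge3$ and
\[
k\log(\ee p/k)\le n\le\frac{c\,k\log(\ee p/k)}{\alpha^2(D+\log n)} .
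\]
Draw $\bs$ from the block prior with $\rho^2=D+\log n$. If $f(X,y)\in\R^p$ is a polynomial of degree at most $D$ in each row of $X$ separately, then $\E\norm{f-\sgn(\bs)}_2^2\ge k/250$.
\item Suppose that $\alpha\le c$, $\mu:=k^2/p\le1/2$, and
\[
n\le\frac{c\,k\log(1/\mu)}{\alpha^2\log(\ee/\alpha)},\qquad D\le\frac k8\log(1/\mu).
\]
Let $\bs=\sqrt{L/k}\,\mathbf 1_T$ with $T$ uniform. Let $P$ be the law of $(X,y)$, and let $P_0$ be the product of the laws of $X$ and $y$. Every real $f\in L^2(P_0)$ of total degree at most $D$ in $X$ satisfies
\[
|\E_Pf-\E_{P_0}f|^2\le C\mu^{1/4}\Var_{P_0}f .
\]
\end{enumerate}
\end{thm}

Degree $O(\log n)$ is the usual proxy for polynomial time \cite{KWB,SW}. At this degree, part 1 matches $n_\star$ for every $k$ when $\alpha\le n^{-\Omega(1)}$. Part 2 matches $n_\star$ for every $\alpha\le c$ when $k\le p^{1/2-\Omega(1)}$. It concerns testing, which for small $\sigma$ is no harder than recovery: given $T$, one checks whether the residuals of a few held-out rows are near integers. In both parts, $\sigma$ may be taken small enough for the magnitude conditions of Theorem \ref{thm:ach} to hold.

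Theorem \ref{thm:ld} is unconditional, but for general algorithms it is only evidence. The next theorem is a reduction. In the problem $\mathrm{CLWE}_\ell$ (continuous learning with errors \cite{BRST}), one receives i.i.d.\ pairs $(\tilde x,u)$ with $\tilde x\sim\cN(0,I_\ell)$. One must decide whether $u$ is uniform on $\R/\Z$ and independent of $\tilde x$, or
\[
u=\sqrt\ell\,\inner{\tilde x,v}+\cN(0,\ell^{-2})\mod1
\]
for a hidden unit vector $v$. A polynomial-time algorithm for this problem would give polynomial-time quantum algorithms for the worst-case lattice problems SIVP and GapSVP, with polynomial approximation factors \cite{BRST}; see also \cite{GVV}.

\begin{thm}[Inachievability for all efficient algorithms]\label{thm:clwe}
Let $\ell$ exceed an absolute constant, and suppose that
\[
\log n\le\ell<k\le p,\qquad \frac{2k}{\alpha}\le n\le\frac{c\,k}{\alpha^2\ell}.
\]
Suppose that an algorithm, given $\sigma$, returns $S$ with probability at least $1/2$ on every instance of \eqref{eq:model} with
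\[
\Sigma=I,\quad\tfrac1{2\ell}\le\sigma\le\tfrac1\ell,\quad s\le(1-\alpha)n,\quad\min_{j\in T}|\bs_j|\ge1,\quad\min_{i\in S}|\es_i|\ge\tfrac12 .
\]
Then $\mathrm{CLWE}_\ell$ can be solved with advantage $1/5$, using $n+1$ samples, one call to the algorithm, and $\mathrm{poly}(n,p)$ further operations.
\end{thm}

These instances satisfy the magnitude conditions of Theorem \ref{thm:ach} with $\delta=1/n$. To read off consequences, let $n,p\le k^{O(1)}$ and $\alpha n\ge2k$.

1) If $\mathrm{CLWE}_\ell$ has no polynomial-time algorithm, then for any fixed $\epsilon>0$ no polynomial-time algorithm succeeds with $n\le k^{1-\epsilon}/\alpha^2$. This follows by taking $\ell=\lfloor k^{\epsilon/2}\rfloor$.

2) Under the stronger assumption that $\mathrm{CLWE}_\ell$ needs time $2^{\Omega(\ell)}$, none succeeds with $n=o(k/(\alpha^2\log n))$. This follows by letting $\ell/\log n\to\infty$ slowly. When $k$ is proportional to $p$ and $\alpha\le n^{-\Omega(1)}$, the polynomial-time sample complexity is then $\Theta(n_\star)$.

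\section{Proof of Theorem \ref{thm:est} and related results}\label{sec:p1}

Up to the end of Section \ref{sec:dev}, we work with one batch of $n$ rows, of which at least $m=\alpha n$ are clean. Introduce the norm and its unit ball
\[
N(v):=\max\Big\{\norm{v}_\Sigma,\ \frac{\gamma}{8a}\norm{v}_1\Big\},\qquad\cB:=\{v:N(v)\le1\}.
\]
Write $w=\sigma g$ with $g\sim\cN(0,I)$. In a round with $r\ge\sbar$ and $N(\bs-b)\le r$, the scaled residuals are
\[
t=u+Z,\qquad u=\es/r,\qquad Z=Xh+(\sigma/r)g,\qquad h=(\bs-b)/r\in\cB .
\]
For fixed $(r,h)$, the $Z_i$ are i.i.d.\ $\cN(0,\tau^2)$ with $\tau^2\le2$. Put $A_j=A_j(r,h):=\sum_i\E\psi_j'(t_i)$. Gaussian integration by parts gives $\sum_i\E\psi_j(t_i)\inner{x_i,v}=A_j\,h^\top\Sigma v$. The relevant deviations are
\begin{align*}
\Delta_j&:=\max\Big\{|\widehat A_j-A_j|,\ \sup_{v\in\cB}\Big|\sum_i\psi_j(t_i)\inner{x_i,v}-A_j\,h^\top\Sigma v\Big|\Big\},\\
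\Gamma&:=\sup_{v,v'\in\cB}\big|n^{-1}\inner{Xv,Xv'}-v^\top\Sigma v'\big| .
\end{align*}
When $h$ is random, $A_j$ means this deterministic function evaluated at $h$.

For $j\ge1$, the integrand in \eqref{eq:scores} has integral zero over each half-line. Therefore
\begin{equation}\label{eq:decay}
|\psi_j(t)|,\ |\psi_j'(t)|\le3\ee^{-t^2/2}\qquad(j\ge1).
\end{equation}
Each $f\in\{\psi_j,\psi_j'\}$, $0\le j\le M$, is bounded by $3$ and lies within $C/|t|$ of its limit at the corresponding infinity. It is $CM$-Lipschitz, and $1$-Lipschitz if $j=0$. Finally, $M^2\le L/2+2$, so
\begin{equation}\label{eq:M}
\alpha^{1/6}\le C\ee^{-M^2/3}.
\end{equation}

\subsection{One of the scores carries a large signal}

\begin{lem}\label{lem:fejer}
We have $A_0\ge\sum_i(3+u_i^2)^{-1}$ and
\[
mM\le12A_0+2M\ee^{M^2/3}\max_{1\le j\le M}|A_j| .
\]
\end{lem}

\begin{proof}
The first claim is Jensen's inequality, since $\psi_0'(t)=1/(1+t^2)$. For the second, let $q=1+\tau^2\le3$, and for $j\in\Z$ put
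\[
F_j=\sum_i\ee^{-u_i^2/(2q)}\cos(ju_i/q),\qquad G_j=\sum_i\E\,\ee^{-t_i^2/2}\cos(jt_i).
\]
Multiplying the law of $t_i$ by $\ee^{-t^2/2}$ gives $q^{-1/2}\ee^{-u_i^2/(2q)}$ times the law $\cN(u_i/q,\tau^2/q)$. Hence $F_j=\sqrt q\,\ee^{j^2\tau^2/(2q)}G_j$. For $j\ne0$ we have $G_j=A_{|j|}+\ee^{-j^2/2}G_0$. Since $\tau^2/(2q)\le1/3$, it follows that
\[
F_0\le\sqrt3\,G_0,\qquad F_j\le\sqrt3\big(\ee^{M^2/3}|A_{|j|}|+\ee^{-j^2/6}G_0\big)\quad(1\le|j|\le M).
\]
The Fej\'er kernel $\sum_{|j|\le M}(1-\frac{|j|}{M+1})\cos jx$ is nonnegative and equals $M+1$ at $x=0$. At least $m$ of the $u_i$ vanish, so
\[
(M+1)m\le\sum_{|j|\le M}\Big(1-\frac{|j|}{M+1}\Big)F_j\le\sqrt3\,(1+\sqrt{6\pi})\,G_0+\sqrt3\,M\ee^{M^2/3}\max_{j\ge1}|A_j| .
\]
To finish, note that $(1+t^2)\ee^{-t^2/2}\le2\ee^{-1/2}$, so that $G_0\le2\ee^{-1/2}A_0$.
\end{proof}

\subsection{Analysis of one round}

Call a round \emph{$\vartheta$-good} if $\Gamma\le\vartheta$, $\Delta_0\le\vartheta mM$, and
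\[
A_0\le mM\quad\Longrightarrow\quad\max_{j\ge1}\Delta_j\le\vartheta m\ee^{-M^2/3}.
\]

\begin{lem}\label{lem:round}
Suppose that $r\ge\sbar$ and $N(\bs-b)\le r$, that the round is $\vartheta$-good with $\vartheta\le1/48$, and that $\lambda\ge100\vartheta r/a$ is positive. Then $N(b^+-\bs)\le6a\lambda$.
\end{lem}

\begin{proof}
We first show that the selected index satisfies $\Delta_j/|\widehat A_j|\le48\vartheta$. This is immediate if $j=0$. Otherwise $A_0\le\widehat A_0+\Delta_0\le mM/24$, and Lemma \ref{lem:fejer} gives $\max_{l\ge1}|A_l|\ge\frac14m\ee^{-M^2/3}$. The selected index then has $|\widehat A_j|\ge\frac15m\ee^{-M^2/3}$, and the ratio is at most $5\vartheta$.

The noise in the pseudo-observations is $\zeta:=z-X\bs=r\,(n\psi_j(t)/\widehat A_j-Xh)$. For $v\in\cB$ we have $|h^\top\Sigma v|\le1$, so
\[
\frac1n|\inner{\zeta,Xv}|\le r\Big(\frac{2\Delta_j}{|\widehat A_j|}+\Gamma\Big)\le100\vartheta r\le a\lambda .
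\]
Now let $v=b^+-\bs$, and suppose that $v\ne0$. The optimality condition of the Lasso gives
\[
\frac1n\norm{Xv}_2^2\le a\lambda N(v)+\lambda\big(\norm{v_T}_1-\norm{v_{T^c}}_1\big).
\]
Multiplying \eqref{eq:A} by $1+\gamma/2$ shows that $\norm{v_T}_1-\norm{v_{T^c}}_1\le2a\norm{v}_\Sigma-\frac\gamma2\norm{v}_1$. If $N(v)=\gamma\norm{v}_1/(8a)$, the right side of the last display is at most $-a\lambda N(v)<0$, which is impossible. Thus $N(v)=\norm{v}_\Sigma$, and $(1-\Gamma)N(v)^2\le3a\lambda N(v)$.
\end{proof}

\subsection{Control of the deviations}\label{sec:dev}

The rounds on the first half reuse the same rows, so they need a uniform bound.

\begin{lem}\label{lem:unif}
Let $d_1=d+\log(n/\delta)$, and suppose that $\theta_1^2:=d_1/(n\alpha^2L)\le1$. With probability at least $1-C\delta$, the round is $C\theta_1^{7/8}$-good simultaneously for all $h\in\cB$ and all $r\in\{\sbar,2\sbar,4\sbar,\dots\}$.
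\end{lem}

\begin{proof}
Note that $d_1=\theta_1^2m\alpha L\le m$ and $M\le1/\alpha\le n$. Let
\[
\cZ=\{Xh+\varsigma g:h\in\cB,\ 0\le\varsigma\le1\}.
\]
Each $\Delta_j$ is bounded by a supremum of sums $|\sum_i(f(u_i+Z_i)V_i-\E f(u_i+Z_i)V_i)|$, where $f\in\{\psi_j,\psi_j'\}$ and $V\in\cZ\cup\{\mathbf 1\}$.

Lemma \ref{lem:prod} in the Appendix, applied to the identity function, gives $\Gamma\le C\sqrt{d_1/n}\le C\theta_1$. Apply it also to every nonempty $I\subset\{1,\dots,n\}$, with deviation parameter $\log(n/\delta)+H(I)$, where $H(I):=|I|\log(\ee n/|I|)$. A union bound shows that, with probability at least $1-\delta$,
\begin{equation}\label{eq:order}
\sum_{i\in I}V_i^2\le C_2\,(d_1+H(I))\qquad\text{for all }I\text{ and all }V\in\cZ\cup\{\mathbf 1\}.
\end{equation}

\emph{Step 1: only polynomially many scales matter.} Put $\bar u_i=0$ if $|u_i|<n^{-2}$, put $\bar u_i=n^2\sgn(u_i)$ if $|u_i|>n^2$, and put $\bar u_i=u_i$ otherwise. The properties of the scores give
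\[
|f(u_i+x)-f(\bar u_i+x)|\le CMn^{-2}(1+|x|)\qquad(x\in\R).
\]
For $|u_i|>n^2$, this is seen by treating $|x|\le n^2/2$ and $|x|>n^2/2$ separately. By \eqref{eq:order}, replacing $u$ by $\bar u$ changes any of the centered sums, or any part of one, by at most $CM/n\le C$.

As $r$ runs through the dyadic scales, each $\bar u_i$ changes at most $C\log(\ee n)$ times. So $\bar u$ takes at most $Cn^2$ values. Set $B=(\theta_1\alpha)^{-1/8}\ge1$. The set $I_u=\{i:|u_i|\le B\}$ takes at most $n+1$ values. These values do not depend on $(X,w)$. We may therefore apply Lemma \ref{lem:prod} to every choice of $\bar u$, $I_u$ and $f$, with deviation parameter $C\log(n/\delta)$. With the full index set, this gives
\[
\Delta_0\le C\sqrt{nd_1}=C\theta_1m\sqrt L\le C\theta_1mM .
\]

\emph{Step 2: indices in $I_u$, for $j\ge1$.} By Lemma \ref{lem:fejer}, $|I_u|\le4B^2A_0$. These indices thus contribute at most $CM(B\sqrt{A_0d_1}+d_1)$ to $\Delta_j$.

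\emph{Step 3: indices outside $I_u$, for $j\ge1$.} Let $I=\{i:|Z_i|>B/2\}$. If $i\notin I_u\cup I$, then $|f(t_i)|\le3\ee^{-B^2/8}$ by \eqref{eq:decay}. Such indices contribute at most $Cn\ee^{-B^2/8}$ in total. The expectations of all terms outside $I_u$ total at most $Cn\ee^{-cB^2}$, by the Cauchy--Schwarz inequality.

It remains to bound $\sum_{i\in I}|V_i|$ when $I$ is nonempty. By \eqref{eq:order}, $|I|B^2/4\le C_2(d_1+H(I))$. If $H(I)\le|I|B^2/(8C_2)$, this forces $H(I)\le d_1$. Otherwise $|I|\le\ee n\exp(-B^2/(8C_2))$, and then $H(I)\le2\sqrt{n|I|}\le Cn\ee^{-cB^2}$. In both cases \eqref{eq:order} yields
\[
\sum_{i\in I}|V_i|\le|I|+\sum_{i\in I}V_i^2\le C\big(d_1+n\ee^{-cB^2}\big).
\]

Combine Steps 2 and 3, and use $\ee^{-cB^2}\le CB^{-16}$. When $A_0\le mM$, we obtain
\[
\Delta_j\le Cm\big(\theta_1^{7/8}\alpha^{3/8}M^{3/2}L^{1/2}+\theta_1^2\alpha LM+\theta_1^2\alpha\big)\le C\theta_1^{7/8}m\alpha^{1/6}.
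\]
The claim follows from \eqref{eq:M}.
\end{proof}

The last round uses fresh rows, and this restores the exponent one.

\begin{lem}\label{lem:fresh}
Fix $r\ge\sbar$ and $h\in\cB$, and suppose that $\theta\le1$. The round is $C\theta$-good with probability at least $1-C\delta$.
\end{lem}

\begin{proof}
Let $d_0=d+\log(1/\delta)=\theta^2m\alpha L$. Lemma \ref{lem:prod} gives $\Gamma\le C\theta$ and $\Delta_0\le C\sqrt{nd_0}\le C\theta mM$.

Let $j\ge1$. Write $Z_i=\tau G_i$ with $G_i$ standard normal, using auxiliary independent normals if $\tau=0$. Decompose $x_i=G_i\nu+x_i^\perp$, where $x_i^\perp$ is independent of $G_i$. Then $|\inner{\nu,v}|\le1$ for $v\in\cB$. By \eqref{eq:decay}, both $|\psi_j(t_i)|$ and $|\psi_j'(t_i)|$ are at most $C(1+|G_i|)/(1+|u_i|)$. Hence each of
\[
\psi_j'(t_i),\qquad\psi_j(t_i)G_i,\qquad\psi_j(t_i)^2
\]
has subexponential norm at most $C/(1+|u_i|)$. The squares of these bounds sum to at most $CA_0$, by Lemma \ref{lem:fejer}.

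Put $\xi=\log(CM/\delta)$. By Bernstein's inequality, with probability at least $1-\delta/M$, each of the three sums over $i$ is within $C(\sqrt{A_0\xi}+\xi)$ of its mean. In particular, $\norm{\psi_j(t)}_2^2\le C(A_0+\xi)$.

Given $G$, the vector $\sum_i\psi_j(t_i)x_i^\perp$ is distributed as $\norm{\psi_j(t)}_2\,x_1^\perp$. By Jensen's inequality, \eqref{eq:width} and Gaussian concentration, $\sup_{v\in\cB}\inner{x_1^\perp,v}\le C\sqrt{d+\xi}$ with probability at least $1-\delta/M$. Now take a union bound over $j$, and use $d+\xi\le CMd_0$. When $A_0\le mM$,
\[
\max_{j\ge1}\Delta_j\le CM\big(\sqrt{A_0d_0}+d_0\big)\le C\theta m\big(M^{3/2}\sqrt{\alpha L}+M\alpha L\big)\le C\theta m\alpha^{1/6}.
\]
We conclude again by \eqref{eq:M}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Condition \eqref{eq:sample} implies $\alpha n\ge C_0\log(1/\delta)$. By the Chernoff bound for sampling without replacement, each half has clean fraction at least $\alpha/2$, except with probability $\delta$. Condition on such a split.

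By \eqref{eq:A}, $N(\bs)=\norm{\bs}_\Sigma$. The $y_i$ are independent Gaussians with variance at least $\norm{\bs}_\Sigma^2$. Hence, on the first half, $N(\bs)\le\norm{y}_\infty\le2^J\sbar$ except with probability $0.7^n\le\delta$.

For large $C_0$, Lemma \ref{lem:unif} makes every round on the first half with $h\in\cB$ a $(1/1200)$-good round. With $\lambda=r/(12a)$, Lemma \ref{lem:round} turns $N(b-\bs)\le r$ into $N(b^+-\bs)\le r/2$. By induction, the first half ends with $N(b-\bs)\le\sbar$.

This $b$ is independent of the second half. Lemma \ref{lem:fresh} makes the last round $\vartheta$-good with $\vartheta=C\theta\le1/48$. Taking $C_1=100C$ in Lemma \ref{lem:round} gives $N(\widehat\beta-\bs)\le6C_1\theta\sbar$, which is at most $\sbar$ for large $C_0$. The total failure probability is $C\delta$. Replacing $\delta$ by $\delta/C$ changes only the constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
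We choose i.i.d.\ errors so that the density $\varphi$ of $\es_i+w_i$ satisfies
\begin{equation}\label{eq:curv}
(-\log\varphi)''\le C\alpha^2L/\sigma^2 .
\end{equation}
If $\alpha$ exceeds a small absolute constant, $\es=0$ suffices. Otherwise $R=1/(8\alpha)\ge\sqrt L$. Rescale so that $\sigma^2=L$, and draw $\es_i$ from $\cD_R$. By \eqref{eq:density}, $\varphi(x)$ is proportional to $\phi_{\sqrt{R^2+L}}(x)\,\Theta_b(\kappa x)$, with $\kappa\le1$ and $b^2\ge L/2$. Then \eqref{eq:theta} gives $(-\log\varphi)''\le R^{-2}+C\ee^{-\pi^2L}\le C\alpha^2$, which is \eqref{eq:curv}.

Apply Lemma \ref{lem:fano} with $\rho^2=c\,\sigma^2n_\star/n$. The squared error is at least $\rho^2/16$ with probability at least $1/7$. The constraint $s\le(1-\alpha)n$ fails with probability at most $\ee^{-5}<1/7-1/8$. Averaging therefore yields a fixed admissible pair $(\bs,\es)$ with the stated property.
\end{proof}

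\section{Proof of Theorem \ref{thm:ach} -- Achievability}\label{sec:p2}

\subsection{The signed support of $\es$}

Split the rows at random into two halves, and apply Theorem \ref{thm:est} to each, with $\alpha/2$ in place of $\alpha$. With probability at least $1-C\delta$, both estimates satisfy $\norm{b-\bs}_\Sigma\le\sbar$. For each row $i$, form the residual $y_i-\inner{x_i,b}$ with the estimate $b$ from the other half. Given $b$, this residual is Gaussian with mean $\es_i$ and variance at most $2\sbar^2$. So it is within $2\sbar\sqrt{\log(n/\delta)}$ of $\es_i$, except with probability $\delta/n$. Thresholding the residuals at this level returns $\sgn(\es)$. This proves part 1.

The remaining steps use only the rows declared clean. It suffices to analyze them with the nonrandom set $S^c$ in place of its estimate. Put $n_0=n-s$ and $\Lambda=\log(p/\delta)$. By \eqref{eq:sample}, $n_0\ge\Lambda$.

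\subsection{The signed support of $\bs$ for known covariance}

Let $I$ be the set of clean rows in the half that has more of them, so that $|I|\ge n_0/2$. Let $b$ be the estimate from the other half, and set
\[
\widetilde\beta=b+\frac1{|I|}\sum_{i\in I}\Sigma^{-1}x_i\,(y_i-\inner{x_i,b}).
\]
Given $b$, the summands are independent with mean $\bs-b$. Each coordinate of a summand is a product of two centered Gaussians, with variances at most $1/C_{\min}$ and $2\sbar^2$. Bernstein's inequality gives $\|\widetilde\beta-\bs\|_\infty\le C\sbar\sqrt{\Lambda/(C_{\min}n_0)}$ with probability at least $1-\delta$. Thresholding at this level proves part 2.

\subsection{The signed support of $\bs$ for an incoherent design}

Run the Lasso on the clean rows with $\lambda=C\gamma^{-1}\sbar\sqrt{\Lambda/n_0}$. We follow the witness argument of \cite{Wai}. Each probabilistic statement below fails with probability at most $C\delta$.

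Write $U=X_{S^cT}=W\Sigma_{TT}^{1/2}$ and $\omega=\sgn(\bs_T)$. The matrix $G=n_0(W^\top W)^{-1}$ satisfies $\norm{G-I}\le C\sqrt{(k+\Lambda)/n_0}\le1$. Consider the candidate solution supported on $T$ with
\[
b_T-\bs_T=(U^\top U)^{-1}U^\top w_{S^c}-\lambda\,\Sigma_{TT}^{-1/2}G\nu,\qquad\nu:=\Sigma_{TT}^{-1/2}\omega,\quad\norm{\nu}_2\le a .
\]

\emph{Signs.} Given $U$, the first term has Gaussian coordinates of variance at most $2\sigma^2/(n_0C_{\min})$. Its $\ell_\infty$-norm is thus at most $C\lambda/C_{\min}$.

For the second term, write $G\nu=\kappa\nu+\nu^\perp$ with $\nu^\perp$ orthogonal to $\nu$. Then $|\kappa|\le2$ and $\|\nu^\perp\|_2\le a\norm{G-I}$. By rotation invariance, the direction of $\nu^\perp$ is uniform in the orthogonal complement of $\nu$. Hence
\[
\|\Sigma_{TT}^{-1/2}\nu^\perp\|_\infty\le\frac{C\|\nu^\perp\|_2}{\sqrt{C_{\min}}}\min\Big\{1,\sqrt{\Lambda/k}\Big\}\le\frac C{C_{\min}}\sqrt{\frac{k\Lambda}{n_0}}\le\frac C{C_{\min}} .
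\]
Since $1/C_{\min}\le\norm{\Sigma_{TT}^{-1}}_\infty$, we get $\norm{b_T-\bs_T}_\infty\le C\lambda\norm{\Sigma_{TT}^{-1}}_\infty$. The hypothesis on $\bs$ then gives $\sgn(b_T)=\omega$.

\emph{Dual feasibility.} For $j\notin T$, write $X_{S^cj}=U\pi_j+E_j$. Here $\norm{\pi_j}_1\le1-\gamma$, and $E_j$ is independent of $(U,w)$, with i.i.d.\ Gaussian entries of variance at most one. Let $\Pi$ be the projection onto the orthogonal complement of the range of $U$. The dual variable at $j$ equals $\inner{\pi_j,\omega}+\inner{E_j,v}$, where
\[
v=U(U^\top U)^{-1}\omega+\frac{\Pi w_{S^c}}{n_0\lambda},\qquad\norm{v}_2^2\le\frac{2k}{n_0C_{\min}}+\frac{C\sigma^2}{n_0\lambda^2}\le\frac{\gamma^2}{4\Lambda}.
\]
A union bound gives $|\inner{E_j,v}|<\gamma$ for all $j\notin T$. All these dual variables are therefore strictly less than one in magnitude. As $U$ has full column rank, the candidate is the unique Lasso solution. This proves part 3. \hfill$\square$

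\section{Proof of Theorems \ref{thm:ld} and \ref{thm:clwe} -- Inachievability}\label{sec:p3}

\subsection{Polynomial estimators}

We prove part 1 of Theorem \ref{thm:ld}. Conditioning on $w$ preserves the class of estimators, so we may assume $\sigma=0$. For $c\le1/64$, the hypotheses give $R\ge\rho$.

Fix $\bs$ with $\norm{\bs}_2=\rho$. Let $P$ and $Q$ be the laws of one pair $(x,y)$ with error drawn from $\cD_R$ and from $\cN(0,R^2)$, respectively. Let $F(x,y)$ be a real polynomial of degree at most $D$ in $x$. Describe $x$ by $\nu=\inner{x,\bs}$ and the independent orthogonal part $x^\perp$. A change of variables gives
\begin{align*}
\E_PF^2&=\frac1{\Theta_R(0)}\,\E_{x^\perp}\int dy\sum_{\nu\in y+\Z}\phi_\rho(\nu)\phi_R(y-\nu)\,F(x^\perp,\nu,y)^2,\\
\E_QF^2&=\E_{x^\perp}\int dy\int d\nu\ \phi_\rho(\nu)\phi_R(y-\nu)\,F(x^\perp,\nu,y)^2 ,
\end{align*}
where $\Theta_R$ is defined in the Appendix. For fixed $y$, the weight is proportional to a Gaussian density in $\nu$ with variance $b^2\ge\rho^2/2=(D+\log n)/2$. By Lemma \ref{lem:quad}, the sum over $\nu$ is at least $1-3n^{-4}$ times the integral. The same lemma gives $\Theta_R(0)\le1+3n^{-4}$. Therefore
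\[
\E_PF^2\ge(1-6n^{-4})\,\E_QF^2 .
\]

Apply this to each coordinate of $f-\sgn(\bs)$, replacing one row at a time while the others are held fixed. The risk under $P^n$ is then at least $(1-6n^{-4})^n\ge1/2$ times the risk under $Q^n$.

Under $Q^n$ the noise is Gaussian with variance $R^2$, and $n\rho^2/R^2\le64c\,k\log(\ee p/k)$. Lemma \ref{lem:fano}, applied to the estimator $\rho f/\sqrt k$, shows that the average risk of $f$ under $Q^n$ is at least $k/112$. This proves part 1.

\subsection{Polynomial tests}

We prove part 2, starting from the standard Hermite expansion for single-index models (see \cite{DPLB}). Let $H_j$ be the orthonormal Hermite polynomials. Put $\omega=\bs/\sqrt L$ and $z=\inner{x_1,\omega}$, and define
\[
\zeta_j(y_1)=\E[H_j(z)\mid y_1],\qquad K(t)=\sum_{j\ge0}t^j\,\E\zeta_j^2 .
\]
For a multi-index $\nu$, we have $\E[H_\nu(x_i)\mid y,T]=\sqrt{|\nu|!/\nu!}\ \omega^\nu\zeta_{|\nu|}(y_i)$. Moreover, $y$ is independent of $T$. Expand $f$ in Hermite polynomials of $X$, and use the Cauchy--Schwarz inequality and the multinomial theorem. This gives
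\begin{equation}\label{eq:adv}
\frac{|\E_Pf-\E_{P_0}f|^2}{\Var_{P_0}f}\le\E\,[K^n]_{\le D}\Big(\frac{|T\cap T'|}k\Big)-1 .
\end{equation}
Here $T'$ is an independent copy of $T$, and $[\cdot]_{\le D}$ truncates a power series at degree $D$.

To bound $K(1/2)$, write $z=(z'+z'')/\sqrt2$ with independent standard normals $z',z''$. Then $\E[H_j(z')\mid y_1]=2^{-j/2}\zeta_j(y_1)$. By Parseval's identity, $K(1/2)-1$ is the $\chi^2$-divergence of the law of $(z',y_1)$ from the product of its marginals.

Given $z'$, the variable $y_1-\sqrt{L/2}\,z'$ is the sum of $\es_1$ and a Gaussian of variance $\sigma^2+L/2$. Since $\alpha\le c$, we have $R^2\ge L$. By \eqref{eq:density} and \eqref{eq:theta}, the density of $(z',y_1)$ is within a factor $1\pm C\alpha^2$ of a bivariate normal density. The squared correlation of the latter is $\varrho^2=(L/2)/(L+\sigma^2+R^2)$. For a bivariate normal, one plus the divergence equals $1/(1-\varrho^2)$. Hence
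\[
K(1/2)\le(1+C\alpha^2)\Big(1+\frac L{2R^2}\Big)\le1+C\alpha^2L .
\]

The series $K$ has nonnegative coefficients and $K(0)=1$. By convexity and the bound on $n$, we get $K(t)^n\le\mu^{-kt/4}$ for $0\le t\le1/2$. For all $t\in[0,1]$, we also have
\[
[K^n]_{\le D}(t)\le2^DK(1/2)^n\le\mu^{-k/4}.
\]
Finally, $\Prob(|T\cap T'|\ge j)\le\binom kj(k/p)^j\le\mu^j$. Splitting at $|T\cap T'|=k/2$ bounds the right side of \eqref{eq:adv} by $\sum_{j\ge1}\mu^{3j/4}+\mu^{k/4}\le C\mu^{1/4}$. \hfill$\square$

\subsection{Reduction from CLWE}

We prove Theorem \ref{thm:clwe}. We describe a test and track its behavior when a hidden vector is present. Terms $o(1)$ refer to $\ell\to\infty$. The test rejects if a step cannot be carried out or if the algorithm exceeds its running time.

\emph{Step 1: make the secret Gaussian.} Put $\tau^2=2\ell/k$ and draw $\rho^2\sim\tau^2\chi_k^2$. Then $\rho^2\ge\ell$ with probability $1-o(1)$. Append $k-\ell$ fresh standard normals to each $\tilde x_i$, and add $\sqrt{\rho^2-\ell}$ times the last of them to $u_i$. Rotate all the extended vectors by one Haar orthogonal matrix. Set one sample $(x_0,u_0)$ aside. Up to $o(1)$ in total variation, the others now satisfy
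\[
u=X\beta_1+\tilde w\mod1 .
\]
Here the standard Gaussian matrix $X\in\R^{n\times k}$, the vector $\beta_1\sim\cN(0,\tau^2I)$ and the noise $\tilde w\sim\cN(0,\ell^{-2}I)$ are independent.

\emph{Step 2: create errors independent of the design.} Let $R=1/(8\alpha)$. With probability $1-o(1)$, we have $\norm{X}\le3\sqrt n$. Then $\ell+\tau^2\norm{X}^2\le19\ell n/k\le R^2$, provided that $c$ is small. Draw
\[
t\sim\cN\big(0,\ (R^2-\ell)I-\tau^2XX^\top\big).
\]
Independently for each $i$, draw $\xi_i\in u_i+\Z$ with probability proportional to $\phi_{\sqrt\ell}(\xi_i-t_i)$. We can write $\xi=X\beta_1+\tilde w+j$ with $j\in\Z^n$.

The covariance of $t$ was chosen so that, given $(X,\tilde w)$, the vector $\zeta=t-X\beta_1$ has law $\cN(0,(R^2-\ell)I)$. We have $\xi_i-t_i=j_i+\tilde w_i-\zeta_i$. By \eqref{eq:theta} and $\ell\ge\log n$, each normalizing sum is $1+O(n^{-2})$. Integrate out $\zeta$. Given $X$, the pairs $(j_i,\tilde w_i)$ are then i.i.d.\ with density
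\[
(1+O(n^{-2}))\,\phi_R(j_i+\tilde w_i)\,\phi_{1/\ell}(\tilde w_i)=(1+O(n^{-2}))\,\phi_{R_1}(j_i)\,\phi_\sigma(\tilde w_i+\kappa j_i),
\]
where
\[
R_1^2=R^2+\ell^{-2},\qquad\kappa=(\ell R_1)^{-2}\le\tfrac12,\qquad\sigma=\frac R{\ell R_1}\in\Big[\frac1{2\ell},\frac1\ell\Big].
\]
Put $\es=(1-\kappa)j$ and $w=\tilde w+\kappa j$, so that $\xi=X\beta_1+\es+w$. Up to $o(1)$ in total variation, $X$, $\es$ and $w$ are independent, $w\sim\cN(0,\sigma^2I)$, and $j_i\sim\cD_{R_1}$. Since $R\ge\sqrt\ell$ is large, $\cD_{R_1}(0)\ge2\alpha$. Thus $s\le(1-\alpha)n$ with probability $1-o(1)$. Nonzero errors have magnitude at least $1/2$.

\emph{Step 3: decouple the regression vector.} Draw $\beta_2\sim\cN(0,k^4I)$ and set $y=X\beta_2+\xi$. Then
\[
y=X\bs+\es+w,\qquad\bs:=\beta_1+\beta_2 .
\]
Given $(X,\es,w,\beta_1)$, the law of $\bs$ is within $\norm{\beta_1}_2/k^2$ of $\cN(0,k^4I)$ in total variation. So $\bs$ is independent of $(X,\es,w)$ up to an error $o(1)$. Its entries all exceed one in magnitude with probability $1-o(1)$. Append $p-k$ independent Gaussian columns to $X$ and call the algorithm. It returns $S$ with probability at least $1/2-o(1)$.

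\emph{Step 4: verify.} Let $\widehat\beta$ be the least squares estimate on the first $k$ columns and the rows declared clean. Least squares on $S^c$ has mean squared error $\sigma^2k/(n-s-k-1)\le2/\ell^2$, because $n-s\ge2k$. Therefore, with probability at least $1/2-o(1)$,
\[
\|(\widehat\beta-\beta_2)-\beta_1\|_2=\|\widehat\beta-\bs\|_2\le\ell^{-1/2}.
\]
Accept if $u_0-\inner{x_0,\widehat\beta-\beta_2}$ is within $1/8$ of an integer. With a hidden vector, this happens with probability at least $1/2-o(1)$. Without one, $u_0$ is uniform and independent of everything else, so it happens with probability at most $1/4$. The advantage exceeds $1/5$ for large $\ell$. \hfill$\square$

\section{Conclusion}\label{sec:conc}

The factor $\log n$ in the sample size of the extended Lasso belongs to that program and not to the problem. Adapting the score to the residuals removes it and gains a further factor $\log(\ee/\alpha)$. The resulting quantity $n_\star$ determines the minimax estimation error. In the regimes covered by Theorems \ref{thm:ld} and \ref{thm:clwe}, it is also the threshold for efficient exact recovery, in the senses stated there.

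We have not proved computational optimality everywhere. When both $k\ge p^{1/2-o(1)}$ and $\alpha\ge n^{-o(1)}$, the low-degree lower bound falls short of $n_\star$ by a factor $\log n/\log(\ee/\alpha)$. The reduction from CLWE also misses the factor $\log(\ee p/k)$. Closing these gaps is open. It would also be useful to adapt to unknown $\alpha$, $k$ and $\sigma$, and to learn whether the gain survives for non-Gaussian designs.

\section{Appendix}

\subsection{Some concentration inequalities}

We use the Chernoff, Bernstein and Gaussian concentration inequalities, and the singular value bounds for Gaussian matrices, in their standard forms \cite{Ver}. We first check that
\begin{equation}\label{eq:width}
\E\sup_{v\in\cB}\inner{x_1,v}\le C\sqrt d .
\end{equation}
In general this follows from $\norm{v}_1\le8a/\gamma$ and $\E\norm{x_1}_\infty\le\sqrt{2\log(2p)}$. For a nondegenerate design, we also have $\norm{v}_2\le C_{\min}^{-1/2}$ on $\cB$. Take $t=\sqrt{2\log(\ee p/k)}$ in the inequality
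\[
\inner{x_1,v}\le t\norm{v}_1+\norm{(|x_1|-t)_+}_2\norm{v}_2 .
\]
Since $\E\norm{(|x_1|-t)_+}_2^2\le2p\,\ee^{-t^2/2}\le k$, the bound \eqref{eq:width} follows.

We need the following form of \cite[Theorem 5.5]{Dir}. Let $(Y_{\upsilon,i})_{\upsilon\in\Upsilon}$, for $i\in I$, be processes that are independent across $i$, with all subgaussian norms at most $K$. Let $\gamma_2$ be Talagrand's functional of $\Upsilon$ for the metric $\max_i\norm{Y_{\upsilon,i}-Y_{\upsilon',i}}_{\rm sg}$, where $\norm{\cdot}_{\rm sg}$ is the subgaussian norm. Then for $\xi\ge1$, with probability at least $1-\ee^{-\xi}$,
\begin{equation}\label{eq:dirksen}
\sup_\upsilon\Big|\sum_{i\in I}(Y_{\upsilon,i}^2-\E Y_{\upsilon,i}^2)\Big|\le C\Big(\gamma_2^2+K\gamma_2\sqrt{|I|}+K^2\sqrt{|I|\xi}+K^2\xi\Big).
\end{equation}

\begin{lem}\label{lem:prod}
Let $\cZ$ be as in the proof of Lemma \ref{lem:unif}. Fix a set $I$ and $\Lambda$-Lipschitz functions $f_i$ with $|f_i(0)|\le\Lambda$. For $\xi>0$, with probability at least $1-\ee^{-\xi}$, all $Z\in\cZ$ and $V\in\cZ\cup\{\mathbf 1\}$ satisfy
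\[
\Big|\sum_{i\in I}\big(f_i(Z_i)V_i-\E f_i(Z_i)V_i\big)\Big|\le C\Lambda\Big(\sqrt{|I|(d+\xi)}+d+\xi\Big).
\]
\end{lem}

\begin{proof}
Assume $\Lambda=1$. Write $4f_iV_i=(f_i+V_i)^2-(f_i-V_i)^2$, and apply \eqref{eq:dirksen} to $Y_i=f_i(Z_i)\pm V_i$, treating $V=\mathbf 1$ separately. Here $K\le C$. For $Z=Xh+\varsigma g$, the Lipschitz property gives
\[
\norm{f_i(Z_i)-f_i(Z_i')}_{\rm sg}\le C\big(\norm{h-h'}_\Sigma+|\varsigma-\varsigma'|\big),
\]
and the same holds for $V_i$. The majorizing measure theorem \cite{Tal} states that $\gamma_2$ for the canonical metric of a Gaussian process is at most a constant times its expected supremum. With \eqref{eq:width}, this gives $\gamma_2\le C\sqrt d$. A union bound over the four applications, with $\xi+2$ in place of $\xi$, finishes the proof.
\end{proof}

\subsection{Discrete Gaussian measures}

Poisson summation gives
\[
\Theta_b(x):=\sum_{j\in\Z}\phi_b(j-x)=1+2\sum_{l\ge1}\ee^{-2\pi^2l^2b^2}\cos(2\pi lx).
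\]
Consequently, for $b\ge1/2$,
\begin{equation}\label{eq:theta}
\Theta_b\ge\tfrac12,\qquad|\Theta_b-1|+|\Theta_b'|+|\Theta_b''|\le C\ee^{-2\pi^2b^2}.
\end{equation}
Comparing a sum with an integral gives $\cD_R(0)\ge1/(1+\sqrt{2\pi}R)$. Completing the square shows that the convolution of $\cD_R$ with $\cN(0,\varsigma^2)$ has density
\begin{equation}\label{eq:density}
\phi_{\sqrt{R^2+\varsigma^2}}(x)\,\frac{\Theta_b(\kappa x)}{\Theta_R(0)},\qquad\kappa=\frac{R^2}{R^2+\varsigma^2},\quad b^2=\kappa\varsigma^2\ge\tfrac12\min\{R^2,\varsigma^2\}.
\end{equation}

\begin{lem}\label{lem:quad}
Let $F$ be a real polynomial of degree at most $D$, let $b\ge1/2$, and let $x\in\R$. Then
\[
\Big|\sum_{\nu\in x+\Z}\phi_b(\nu)F(\nu)^2-\int\phi_bF^2\Big|\le3\cdot6^D\ee^{-\pi^2b^2}\int\phi_bF^2 .
\]
\end{lem}

\begin{proof}
Let $G$ be standard normal. By Poisson summation, the left side is at most $\sum_{l\ne0}|\E F(bG)^2\ee^{2\pi\mathrm{i}lbG}|$. The projection of $\ee^{\mathrm{i}tG}$ onto polynomials of degree at most $2D$ has squared norm
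\[
\ee^{-t^2}\sum_{j\le2D}\frac{t^{2j}}{j!}\le4^D\ee^{-t^2/2}.
\]
Gaussian hypercontractivity gives $\E F(bG)^4\le9^D(\E F(bG)^2)^2$. By the Cauchy--Schwarz inequality, the $l$-th term is at most $6^D\ee^{-\pi^2l^2b^2}\,\E F(bG)^2$. Summing over $l$ completes the proof.
\end{proof}

\subsection{A Fano bound}

\begin{lem}\label{lem:fano}
Let $\Sigma=I$, and draw $\bs$ from the block prior of norm $\rho$. Let the total errors be i.i.d.\ with a density $\varphi$ of the form \eqref{eq:density}, or Gaussian, such that $(-\log\varphi)''\le\Lambda$. If $n\Lambda\rho^2\le c\,k\log(\ee p/k)$, then every estimator satisfies $\|\widehat\beta-\bs\|_2^2\ge\rho^2/16$ with probability at least $1/7$.
\end{lem}

\begin{proof}
By Taylor's formula, the Kullback--Leibler divergence of $\varphi(\cdot-t)$ from $\varphi$ is at most $\Lambda t^2/2$. Hence the mutual information between $\bs$ and $(X,y)$ is at most $n\Lambda\rho^2/2$. Each block takes $q=2\lfloor p/k\rfloor\ge\max\{2,p/k\}$ values. For small $c$, the information is therefore at most $\frac16k\log q$.

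Round $\widehat\beta$ in each block to the nearest possible value, and let $\bar P$ be the average probability that a block is correct. The blocks are independent. Data processing and convexity thus bound the binary divergence by $\mathrm{kl}(\bar P\,\|\,1/q)\le\frac16\log q$. On the other hand, $\mathrm{kl}(\frac34\,\|\,1/q)>\frac16\log q$. This is checked directly for $q=2$. For $q\ge4$, it follows from $\mathrm{kl}(\frac34\,\|\,1/q)\ge\frac34\log q-\log2$. Hence $\bar P\le3/4$.

It follows that at least $k/8$ blocks are wrong with probability at least $1/7$. Each wrong block contributes at least $\rho^2/(2k)$ to the squared error.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Tib} R. Tibshirani, ``Regression shrinkage and selection via the lasso,'' \emph{J. Roy. Statist. Soc. B}, vol. 58, 1996.
\bibitem{Wai} M. J. Wainwright, ``Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso),'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 5, 2009.
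\bibitem{NT} N. H. Nguyen and T. D. Tran, ``Robust Lasso with missing and grossly corrupted observations,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 4, 2013. Statements are cited from arXiv:1112.0391.
\bibitem{WM} J. Wright and Y. Ma, ``Dense error correction via $\ell_1$-minimization,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.
\bibitem{DT} A. S. Dalalyan and P. Thompson, ``Outlier-robust estimation of a sparse linear model using $\ell_1$-penalized Huber's $M$-estimator,'' \emph{NeurIPS}, 2019.
\bibitem{Chi} G. Chinot, ``ERM and RERM are optimal estimators for regression problems when malicious outliers corrupt the labels,'' arXiv:1910.10923.
\bibitem{GL} C. Gao and J. Lafferty, ``Model repair: Robust recovery of over-parameterized statistical models,'' preprint, 2020.
\bibitem{dNS} T. d'Orsi, G. Novikov, and D. Steurer, ``Consistent regression when oblivious outliers overwhelm,'' \emph{ICML}, 2021.
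\bibitem{dLN} T. d'Orsi, C.-H. Liu, R. Nasser, G. Novikov, D. Steurer, and S. Tiegel, ``Consistent estimation for PCA and sparse regression with oblivious outliers,'' \emph{NeurIPS}, 2021; arXiv:2111.02966.
\bibitem{DGK} I. Diakonikolas, C. Gao, D. M. Kane, J. Lafferty, and A. Pensia, ``Information-computation tradeoffs for noiseless linear regression with oblivious contamination,'' \emph{NeurIPS}, 2025; arXiv:2510.10665.
\bibitem{CS} S. Compton and T. Schramm, ``Algorithms for adaptive and heteroskedastic linear regression at the computational threshold,'' arXiv:2608.18402, 2026.
\bibitem{Bic} P. J. Bickel, ``One-step Huber estimates in the linear model,'' \emph{J. Amer. Statist. Assoc.}, vol. 70, 1975.
\bibitem{FKXS} O. Y. Feng, Y.-C. Kao, M. Xu, and R. J. Samworth, ``Optimal convex $M$-estimation via score matching,'' arXiv:2403.16688.
\bibitem{KG} S. Kotekal and C. Gao, ``Optimal estimation of the null distribution in large-scale inference,'' arXiv:2401.06350.
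\bibitem{Pei} C. Peikert, ``An efficient and parallel Gaussian sampler for lattices,'' \emph{CRYPTO}, 2010.
\bibitem{BD} Z. Brakerski and N. D\"ottling, ``Hardness of LWE on general entropic distributions,'' \emph{EUROCRYPT}, 2020.
\bibitem{Wai2} M. J. Wainwright, ``Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 12, 2009.
\bibitem{KWB} D. Kunisky, A. S. Wein, and A. S. Bandeira, ``Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio,'' arXiv:1907.11636.
\bibitem{SW} T. Schramm and A. S. Wein, ``Computational barriers to estimation from low-degree polynomials,'' \emph{Ann. Statist.}, vol. 50, 2022.
\bibitem{BRST} J. Bruna, O. Regev, M. J. Song, and Y. Tang, ``Continuous LWE,'' \emph{STOC}, 2021; arXiv:2005.09595.
\bibitem{GVV} A. Gupte, N. Vafa, and V. Vaikuntanathan, ``Continuous LWE is as hard as LWE \& applications to learning Gaussian mixtures,'' \emph{FOCS}, 2022.
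\bibitem{DPLB} A. Damian, L. Pillaud-Vivien, J. D. Lee, and J. Bruna, ``Computational-statistical gaps in Gaussian single-index models,'' \emph{COLT}, 2024.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{Dir} S. Dirksen, ``Tail bounds via generic chaining,'' \emph{Electron. J. Probab.}, vol. 20, 2015.
\bibitem{Tal} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\end{thebibliography}

\end{document}
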